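\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}

\title{\bf On the volume of the dual $L_p$-centroid bodies\\ of a polytope: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paouris and Werner proved that every symmetric polytope $K\subset\mathbb R^n$ of volume $1$ satisfies
$$\lim_{p\to\infty}\frac{p}{\log p}\left(\frac{|Z_p^\circ(K)|}{|K^\circ|}-1\right)=n^2 .$$
We give a one-page proof that uses only the definition of convexity, polar coordinates and bounded convergence. As an application of the argument we compute the next term of the expansion.
\end{abstract}

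\section{Introduction}

When a convex body $K\subset\mathbb R^n$ is approximated by an affinely defined family of bodies, the leading term of the error in volume usually reflects the boundary of $K$. For the convex floating bodies it is given by the affine surface area \cite{SW}, and, if $K$ is a polytope, by the number of its flags \cite{S}. The $L_p$-centroid bodies of Lutwak and Zhang \cite{LZ} behave differently. If $K$ is symmetric and has volume $1$, these are the bodies $Z_p(K)$, $p\gr1$, defined by
$$h_{Z_p(K)}(\theta)=\left(\int_K|\langle x,\theta\rangle|^p\,dx\right)^{1/p},\qquad \theta\in S^{n-1},$$
and they increase to $K$ as $p\to\infty$. Paouris and Werner showed in \cite{PW1} that if $K$ has $C^2$ boundary with positive curvature, then
$$\lim_{p\to\infty}\frac{p}{\log p}\left(|Z_p^\circ(K)|-|K^\circ|\right)=\frac{n(n+1)}{2}\,|K^\circ| ,$$
so that the curvature is not seen at this order. In \cite{PW2} they obtained the counterpart for polytopes, and applied it to approximation by uniformly convex bodies.

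\begin{theorem}[Paouris--Werner]\label{main}
For every symmetric polytope $K\subset\mathbb R^n$ with $|K|=1$,
$$\lim_{p\to\infty}\frac{p}{\log p}\left(|Z_p^\circ(K)|-|K^\circ|\right)=n^2\,|K^\circ| .$$
\end{theorem}

The purpose of this note is to give a simpler proof. The proof in \cite{PW2} studies the parallel section function of $K$. It uses Brunn's principle, a concentration lemma of Klartag \cite{Kl} and an expansion of the Beta function. It also removes a shrinking neighborhood of the directions that do not expose a vertex, and so needs a uniform geometric estimate outside that neighborhood and a bound for its measure. We need none of these steps. It is enough to know that $(h_{Z_p(K)}/h_K)^p$ is of order $p^{-n}$, with constants that are allowed to be crude because a $p$-th root is taken. The lower bound holds because $K$ contains small homothetic copies of itself. The upper bound is needed only in almost every direction, with no uniformity, and it comes from an inequality that can be checked at the vertices.

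From \cite{PW1,PW2} we keep the use of polar coordinates and dominated convergence, and from \cite{PW2} the observation that a generic direction exposes a vertex. The devices behind the two bounds are standard: shrinking a convex set towards a maximum point appears, for example, in \cite{BK}, and the upper bound is a rough form of Laplace's method.

For smooth bodies, the curvature enters in the second term of the expansion \cite{PW1}. Our argument gives the analogous term for polytopes, which to our knowledge has not been recorded. If $\theta$ exposes a vertex $v$ of $K$, let
$$T_\theta=\bigcup_{t>0}t(v-K),\qquad L_K(\theta)=2\int_{T_\theta}e^{-\langle z,\theta\rangle/h_K(\theta)}\,dz .$$
Up to normalization, $L_K$ is the Laplace transform of the tangent cone at $v$, familiar from Brion's formula \cite{Br}.

\begin{theorem}\label{second}
For every symmetric polytope $K\subset\mathbb R^n$ with $|K|=1$, the function $\log L_K$ is integrable on $S^{n-1}$ and
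$$\lim_{p\to\infty}\Big[\,p\left(|Z_p^\circ(K)|-|K^\circ|\right)-n^2|K^\circ|\log p\,\Big]
=-\int_{S^{n-1}}\frac{\log L_K(\theta)}{h_K^n(\theta)}\,d\sigma(\theta).$$
\end{theorem}

Section 2 contains the lower bound, which holds for all symmetric convex bodies. Section 3 contains the upper bound and the proof of Theorem \ref{main}, followed by a remark on non-symmetric polytopes. Theorem \ref{second}, on which nothing else depends, is proved in Section 4.

\medskip
\noindent{\bf Notation.}
The Euclidean norm is $\|\cdot\|_2$, volume is $|\cdot|$, $\sigma$ is surface measure on the unit sphere $S^{n-1}$, and $s_+=\max\{s,0\}$. Symmetric means $K=-K$. A convex body $C$ with $0$ in its interior has support function $h_C(\theta)=\max_{x\in C}\langle x,\theta\rangle$ and polar body $C^\circ=\{y:h_C(y)\ls1\}$. In polar coordinates,
\begin{equation}\label{polar}
|C^\circ|=\frac1n\int_{S^{n-1}}h_C^{-n}\,d\sigma .
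\end{equation}
We write $Z_p^\circ(K)$ for the polar of $Z_p(K)$.

\section{General Bounds}

Let $K\subset\mathbb R^n$ be a symmetric convex body of volume $1$. Given $\theta\in S^{n-1}$, we always write $y=\theta/h_K(\theta)$, so that $|\langle x,y\rangle|\ls1$ on $K$. Put
$$I_p(\theta)=\left(\frac{h_{Z_p(K)}(\theta)}{h_K(\theta)}\right)^p=\int_K|\langle x,y\rangle|^p\,dx .$$
Sharper forms of the next estimate are known, see \cite[Proposition 2.1]{PW2}, but this one suffices.

\begin{proposition}\label{lower}
For all $p\gr1$ and $\theta\in S^{n-1}$ we have $\ \frac12(4p)^{-n}\ls I_p(\theta)\ls1$.
\end{proposition}

\begin{proof}
The upper bound is clear. Choose $v\in K$ with $\langle v,y\rangle=1$ and let $t=\frac1{4p}$. The set $(1-t)v+tK$ is contained in $K$ and has volume $t^n$. On this set $\langle x,y\rangle\gr1-2t$, so Bernoulli's inequality gives $\langle x,y\rangle^p\gr1-2pt=\frac12$.
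\end{proof}

\section{Polytopes}

From now on $K$ is a symmetric polytope of volume $1$. Call $\theta\in S^{n-1}$ \emph{generic} if $\langle\cdot,\theta\rangle$ takes distinct values at distinct vertices of $K$. This excludes only finitely many hyperplanes, so almost every $\theta$ is generic.

\begin{lemma}\label{upper}
If $\theta$ is generic, there is $C(\theta)<\infty$ such that $I_p(\theta)\ls C(\theta)\,p^{-n}$ for all $p\gr1$.
\end{lemma}

\begin{proof}
Let $v$ be the unique vertex with $\langle v,y\rangle=1$, and let $c=c(\theta)>0$ be the minimum of $\langle v-w,y\rangle/\|v-w\|_2$ over the other vertices $w$. The convex function $x\mapsto\langle x,y\rangle+c\|x-v\|_2$ is at most $1$ at every vertex, hence on all of $K$. Thus
$$\langle x,y\rangle\ls1-c\|x-v\|_2\ls e^{-c\|x-v\|_2},\qquad x\in K .$$
Since $K$ is symmetric,
\begin{equation}\label{laplace}
I_p(\theta)=2\int_K\langle x,y\rangle_+^p\,dx\ls2\int_{\mathbb R^n}e^{-cp\|x-v\|_2}\,dx=\frac{2}{(cp)^n}\int_{\mathbb R^n}e^{-\|z\|_2}\,dz ,
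\end{equation}
and the last integral is finite.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $p\gr2$ define $a_p(\theta)$ by $I_p(\theta)=p^{-a_p(\theta)}$. By Proposition \ref{lower}, $0\ls a_p\ls3n+1$ on $S^{n-1}$. By Proposition \ref{lower} and Lemma \ref{upper}, $a_p(\theta)\to n$ as $p\to\infty$ for every generic $\theta$.

Let $\varepsilon=\frac{\log p}{p}$. As $a_p$ is bounded, we have, uniformly on $S^{n-1}$,
$$\frac{h_K^n}{h_{Z_p(K)}^n}=I_p^{-n/p}=e^{n\varepsilon a_p}=1+n\varepsilon a_p+O(\varepsilon^2).$$
Multiply by $\frac1nh_K^{-n}$, integrate, and use \eqref{polar}. This gives
\begin{equation}\label{key}
\frac{p}{\log p}\left(|Z_p^\circ(K)|-|K^\circ|\right)=\int_{S^{n-1}}\frac{a_p}{h_K^n}\,d\sigma+O\left(\frac{\log p}{p}\right).
\end{equation}
By bounded convergence, the right-hand side tends to $n\int_{S^{n-1}}h_K^{-n}\,d\sigma=n^2|K^\circ|$.
\end{proof}

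\begin{remark}
It is noted in \cite{PW2} that the theorem extends to non-symmetric polytopes, and so does this proof. Let $K$ be a polytope of volume $1$ with $0$ in its interior, and replace $|\langle x,\theta\rangle|$ by $\langle x,\theta\rangle_+$ in the definition of $Z_p(K)$, as in \cite{Lud}. Choose $\beta>0$ with $-K\subseteq\beta K$. Then $-\beta\ls\langle x,y\rangle\ls1$ on $K$. Take $t=\frac{1}{2(1+\beta)p}$ in Proposition \ref{lower} and drop the factor $2$ in \eqref{laplace}. Only the constants change, and the limit is again $n^2|K^\circ|$.
\end{remark}

\section{The second term of the expansion}

The functions $p^nI_p$, which so far we have only bounded, are in fact monotone in $p$.

\begin{proposition}\label{monotone}
If $\theta$ is generic, then $p^nI_p(\theta)$ increases to $L_K(\theta)$ as $p\to\infty$.
\end{proposition}

\begin{proof}
Let $v$ be the vertex exposed by $\theta$. Substituting $x=v-z/p$ in the first equality of \eqref{laplace}, we get
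$$p^nI_p(\theta)=2\int_{p(v-K)}\left(1-\frac{\langle z,y\rangle}{p}\right)_+^p dz .$$
Since $v-K$ is convex and contains $0$, the domain of integration increases to $T_\theta$. On $T_\theta$ we have $\langle z,y\rangle\gr0$, so the integrand increases to $e^{-\langle z,y\rangle}$. The claim follows by monotone convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{second}]
We have $(a_p-n)\log p=-\log(p^nI_p)$. Subtracting $n^2|K^\circ|$ from both sides of \eqref{key} and multiplying by $\log p$, we therefore obtain
$$p\left(|Z_p^\circ(K)|-|K^\circ|\right)-n^2|K^\circ|\log p=-\int_{S^{n-1}}\frac{\log(p^nI_p)}{h_K^n}\,d\sigma+O\left(\frac{\log^2p}{p}\right).$$
The functions $\log(p^nI_p)$ are uniformly bounded below by Proposition \ref{lower}, and increase almost everywhere to $\log L_K$ by Proposition \ref{monotone}. Monotone convergence gives the stated limit.

It remains to bound $\log L_K$ from above by an integrable function. By \eqref{laplace}, $\log L_K(\theta)\ls C_n-n\log c(\theta)$, where $C_n$ depends only on $n$. Moreover $c(\theta)=|\langle u,\theta\rangle|/h_K(\theta)$ for some $u$ in the finite set $U$ of normalized differences of distinct vertices. Hence
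$$\log L_K(\theta)\ls C_n+n\log h_K(\theta)+n\sum_{u\in U}\log\frac1{|\langle u,\theta\rangle|},$$
and each term on the right is integrable on $S^{n-1}$.
\end{proof}

\end{document}
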